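\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HC}{H^1_{\rm C}(\mathcal{T})}
\newcommand{\HNK}{H^2_{\rm NK}(\mathcal{T})}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcsech}{arcsech}

\begin{document}

\title[The quintic NLS equation on the tadpole graph]{A short proof of the mass--frequency theorem for the quintic NLS equation \\ on the tadpole graph}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the quintic nonlinear Schr\"odinger equation on a loop joined to a half-line by the Neumann--Kirchhoff conditions. Noja and Pelinovsky constructed a non-degenerate standing wave for each frequency $\omega<0$ and proved that its mass has exactly one critical point in $\omega$. As $\omega$ decreases, this wave is first a ground state, then a local minimizer, and finally a saddle point of the energy at fixed mass. We give a short self-contained proof of these results. Existence follows from one rearrangement. Uniqueness, non-degeneracy, and the shape of the mass curve are all deduced from one formula for the derivative of the mass.
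\end{abstract}

\maketitle

\section{Introduction}

Nonlinear Schr\"odinger (NLS) equations on metric graphs describe waves in thin branched structures, see the review \cite{KNP}. A bounded edge breaks the scaling invariance of the equation. This is most visible for the $L^2$-critical power, where all solitons on the line have the same mass, while the mass of a standing wave on a graph can vary with its frequency.

The tadpole graph $\T$ is obtained by gluing both ends of $[-\pi,\pi]$ to the origin of $[0,\infty)$. A function on $\T$ is a pair $f=(u,v)$, with $u$ defined on the loop and $v$ on the half-line. The Neumann--Kirchhoff conditions at the vertex read
\begin{equation}\label{NK}
u(\pi)=u(-\pi)=v(0),\qquad u'(\pi)-u'(-\pi)=v'(0).
\end{equation}
We write $\HC$ for the space of $H^1$ pairs which are continuous at the vertex, $\HNK$ for the space of $H^2$ pairs which satisfy \eqref{NK}, and $\|\cdot\|_p$ for the norm of $L^p(\T)$. The quintic NLS equation $i\partial_t f=\Delta f+3|f|^4f$ conserves the mass and the energy,
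\[
Q(f)=\|f\|_2^2,\qquad E(f)=\|\nabla f\|_2^2-\|f\|_6^6 .
\]
Its standing waves $e^{i\omega t}\Phi$ with a real profile $\Phi\in\HNK$ are given by
\begin{equation}\label{stat}
-\Delta\Phi-3\Phi^5=\omega\Phi ,
\end{equation}
and they are critical points of the action $S_\omega=E-\omega Q$. A \emph{ground state} is a global minimizer of $E$ at fixed $Q$. The soliton on the line and the half-soliton on the half-line have the masses $\mu_{\mathbb R}=\pi/2$ and $\mu_{\mathbb R^+}=\pi/4$.

Standing waves on $\T$ were studied for subcritical powers in \cite{CFN,NPS,AST16}. For the quintic power, Adami, Serra, and Tilli \cite{AST17} showed that ground states exist precisely for the masses in $(\mu_{\mathbb R^+},\mu_{\mathbb R}]$. Dovetta, Serra, and Tilli \cite{DST20} proved their uniqueness outside a countable set of masses. Noja and Pelinovsky \cite{NP} placed the ground states on a longer branch, obtained from the problem
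\begin{equation}\label{inf}
\BB(\omega)=\inf\{B_\omega(f):\ f\in\HC,\ \|f\|_6=1\},\qquad B_\omega(f)=\|\nabla f\|_2^2-\omega\|f\|_2^2,
\end{equation}
where $\omega<0$. They described this branch completely by means of the period function technique of \cite{KMPX}. More recently, Agostinho, Correia, and Tavares proved uniqueness of the minimizer for every power \cite{ACT1}. They also studied its stability and its mass, at the critical power in particular \cite{ACT2}. Their analysis relies on differentiation formulas for the period function of the same type as those in \cite{NP}.

The purpose of this paper is to give a simpler proof of the main results of \cite{NP}. These results are contained in the three theorems and the corollary below, and no result from the papers just cited is used in the proofs. We call a solution $\Phi=(u,v)\in\HNK$ of \eqref{stat} a \emph{single-lobe state} if it is positive, $u$ is even, and $u$ and $v$ are nonincreasing on $[0,\pi]$ and $[0,\infty)$ respectively.

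\begin{theorem}\label{thm-exist}
For every $\omega<0$, the infimum \eqref{inf} is attained at a function $\Psi$ such that $\Phi=(\BB(\omega)/3)^{1/4}\Psi$ is a single-lobe state.
\end{theorem}

To prove Theorem \ref{thm-exist}, we rearrange the minimizing sequence before passing to the limit. The rearranged sequence is compact, so the splitting argument and the trial function of \cite{NP} are not needed. The rearrangement is the one used on the tadpole graph in \cite{AST16,DST20}, and it rests on the counting of preimages from \cite{AST15}.

The second theorem concerns the linearized operator
\[
\LL=-\Delta-\omega-15\Phi^4,
\]
which is self-adjoint in $L^2(\T)$ with the domain $\HNK$ and has the essential spectrum $[|\omega|,\infty)$. Let $n(\LL)$ be the number of its negative eigenvalues, counted with multiplicity, and let $z(\LL)$ be the dimension of its kernel.

\begin{theorem}\label{thm-nondeg}
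For every $\omega<0$, the single-lobe state $\Phi=\Phi^\omega$ is unique, and it is strictly decreasing on $[0,\pi]$ and on $[0,\infty)$. Every minimizer of \eqref{inf} is a constant multiple of $\Phi^\omega$. Moreover, $n(\LL)=1$ and $z(\LL)=0$.
\end{theorem}

The third theorem describes the mass $\mu(\omega)=Q(\Phi^\omega)$.

\begin{theorem}\label{thm-mass}
The function $\mu$ is smooth on $(-\infty,0)$, and
\begin{equation}\label{limits}
\lim_{\omega\to0}\mu(\omega)=\mu_{\mathbb R^+},\qquad \lim_{\omega\to-\infty}\mu(\omega)=\mu_{\mathbb R}.
\end{equation}
There are $-\infty<\omega_1<\omega_0<0$ such that $\mu'>0$ on $(-\infty,\omega_1)$ and $\mu'<0$ on $(\omega_1,0)$, while $\mu>\mu_{\mathbb R}$ on $(-\infty,\omega_0)$ and $\mu\in(\mu_{\mathbb R^+},\mu_{\mathbb R}]$ on $[\omega_0,0)$.
\end{theorem}

As in \cite{NP}, we parametrize the single-lobe states by their value at the vertex, and we locate $\omega_1$ by comparing a decreasing integral with an increasing elementary function. In \cite{NP}, the period and the mass are differentiated separately, and each derivative is integrated by parts again to find its sign. The resulting integral for the mass is then differentiated once more, and the limits \eqref{limits} are found from power series and from asymptotics of Jacobi elliptic functions.

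Here we make only one such computation, in Lemma \ref{lem-key}. It expresses the derivative of the mass through the integral of the squared logarithmic derivative of the profile, whose monotonicity can be seen without differentiation. The critical scaling ties the derivative of the period to that of the mass (Lemma \ref{lem-energy}), so the same formula gives uniqueness and non-degeneracy. The limits \eqref{limits} follow from elementary bounds.

\begin{corollary}\label{cor}
Consider the energy $E$ on the set $\{f\in\HC:\ Q(f)=\mu(\omega)\}$. Up to a phase, $\Phi^\omega$ is the unique ground state if $\omega\in[\omega_0,0)$, and it is a strict local minimizer but not a ground state if $\omega\in(\omega_1,\omega_0)$. It is a saddle point if $\omega\in(-\infty,\omega_1)$.
\end{corollary}

In \cite{NP}, this conclusion is drawn from \cite{AST17} and from stability theory. We obtain it directly, with the idea of duality between the action and the energy developed in \cite{DST23}.

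\begin{remark}
Our computation is specific to the quintic power, unlike the uniqueness theorem of \cite{ACT1}. The proofs in \cite{NP} also give the first corrections to the limits \eqref{limits}. These corrections are not part of the theorems, and we do not rederive them.
\end{remark}

Theorem \ref{thm-exist} is proved in Section \ref{sec-var} and Theorem \ref{thm-nondeg} in Section \ref{sec-ode}. Section \ref{sec-mass} contains the proofs of Theorem \ref{thm-mass} and Corollary \ref{cor}.

\section{Variational construction of the standing waves}\label{sec-var}

In this section we prove Theorem \ref{thm-exist} and compute $n(\LL)$. For a nonnegative $f\in\HC$, let $m(t)=|\{f>t\}|$, and let $f^\sharp(y)=\inf\{t\ge0: m(t)\le y\}$ be the nonincreasing rearrangement of $f$ on $[0,\infty)$. We place it back on $\T$ by setting
\[
f^*=\big(f^\sharp(2|x|),\ f^\sharp(2\pi+x)\big).
\]
Then $f^*$ is equimeasurable with $f$, even on the loop, and nonincreasing on $[0,\pi]$ and $[0,\infty)$. The superlevel sets of rearranged functions are nested. By the layer cake formula, $\langle f_1,f_2\rangle\le\langle f_1^*,f_2^*\rangle$, so the map $f\mapsto f^*$ does not increase $L^2$ distances.

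\begin{lemma}\label{lem-PS}
If $0\le f\in\HC$, then $f^*\in\HC$ and $\|\nabla f^*\|_2\le\|\nabla f\|_2$.
\end{lemma}

\begin{proof}
By density, the $L^2$ continuity of $f\mapsto f^*$, and weak lower semicontinuity, we may assume that $f$ is piecewise linear and compactly supported, with nonzero slopes where it is positive. Then $f^*$ has the same properties. Let $N(t)$ be the number of points where $f=t$. For all but finitely many $t\in(0,\max f)$ we have $|m'(t)|=\sum_{f(x)=t}|f'(x)|^{-1}$. The Cauchy--Schwarz inequality gives
\[
\|\nabla f\|_2^2=\int_0^{\max f}\sum_{f(x)=t}|f'(x)|\,dt\ \ge\ \int_0^{\max f}\frac{N(t)^2}{|m'(t)|}\,dt .
\]
For $f^*$ this is an equality, with the same $m$ and with $N$ replaced by $2$ if $m(t)<2\pi$ and by $1$ if $m(t)>2\pi$. Since $N\ge1$, it remains to see that $N(t)=1$ implies $m(t)\ge2\pi$. A single point separating $\{f>t\}$ from $\{f<t\}$ must lie on the half-line. The set $\{f>t\}$ is then the bounded component of its complement, which has measure at least $2\pi$.
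\end{proof}

\begin{lemma}\label{lem-min}
For every $\omega<0$, the problem \eqref{inf} has a minimizer $\Psi\geq 0$ with $\Psi=\Psi^*$. For any nonnegative minimizer $\Psi$, the function $\Phi=(\BB(\omega)/3)^{1/4}\Psi$ belongs to $\HNK$ and solves \eqref{stat}.
\end{lemma}

\begin{proof}
The form $B_\omega$ is equivalent to the squared $H^1$ norm, so $\BB(\omega)>0$ by Sobolev's embedding. By Lemma \ref{lem-PS}, there is a minimizing sequence $f_n=(u_n,v_n)\ge0$ with $f_n=f_n^*$. It is bounded in $H^1$, and a subsequence converges to some $\Psi=\Psi^*$ weakly in $H^1$ and locally uniformly. Since $v_n$ is nonincreasing, $xv_n(x)^2\le\|f_n\|_2^2$, and hence $v_n^6\le C\min\{1,x^{-3}\}$. Dominated convergence gives $\|\Psi\|_6=1$, so $\Psi$ is a minimizer.

Any nonnegative minimizer satisfies $B_\omega(\Psi,h)=\BB(\omega)\langle\Psi^5,h\rangle$ for all real $h\in\HC$, where $B_\omega(\cdot,\cdot)$ is the bilinear form of $B_\omega$. For $\Phi$, this is the weak form of \eqref{stat} and \eqref{NK}.
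\end{proof}

Let $\Phi=(u,v)$ correspond to a minimizer with $\Psi=\Psi^*$. If $\Phi$ had a zero, then $v$ would vanish for large $x$, and hence identically. Then \eqref{NK} would give $u(\pi)=u'(\pi)=0$, so that $\Phi=0$. Thus $\Phi$ is a single-lobe state, which proves Theorem \ref{thm-exist}.

\begin{lemma}\label{lem-morse}
For this $\Phi$, we have $n(\LL)=1$.
\end{lemma}

\begin{proof}
We have $B_\omega(\Phi)=3\|\Phi\|_6^6$ and $\BB(\omega)=3\|\Phi\|_6^4$. For a real $h\in\HC$ with $\langle\Phi^5,h\rangle=0$, the inequality $B_\omega(\Phi+th)\ge\BB(\omega)\|\Phi+th\|_6^2$ becomes
\[
t^2B_\omega(h)\ge15t^2\int_\T\Phi^4h^2\,dx+\mathcal O(t^3).
\]
The quadratic form of $\LL$ is therefore nonnegative on a subspace of codimension one. On the other hand, $\langle\LL\Phi,\Phi\rangle=-12\|\Phi\|_6^6<0$.
\end{proof}

\section{Phase plane analysis of the standing waves}\label{sec-ode}

In this section we derive the formula for the derivative of the mass and use it to prove Theorem \ref{thm-nondeg}. Put $\omega=-\varepsilon^4$, $\ell=\pi\varepsilon^2$, and
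\begin{equation}\label{scaling}
u(x)=\varepsilon U(\varepsilon^2x),\qquad v(x)=\varepsilon V(\varepsilon^2x).
\end{equation}
This scaling preserves the mass and divides the energy by $|\omega|$. The pair $(U,V)$ satisfies \eqref{NK} with $\pi$ replaced by $\ell$, and both components solve
\begin{equation}\label{ode}
y''=y-3y^5,\qquad\text{with the first integral}\quad (y')^2-y^2+y^6 .
\end{equation}
The first integral vanishes on the half-line. Hence, if $V\ge0$ is not zero, it is a translate of the soliton $\sech^{1/2}(2z)$.

Our parameter is $s=V(0)^2\in(0,1)$. A dot denotes the derivative in $s$ at fixed $z$, and a prime denotes the derivative in $z$. Define
\[
b=\tfrac12\sqrt{1-s^2},\qquad c=\tfrac34s(1-s^2),\qquad V_s(z)=\sech^{1/2}(2z+\arcsech s).
\]
Since $0<c<s-s^3$, the equation $r-r^3=c$ has two simple positive roots $r_-<s<r_+<1$, and $3r_+^2>1$. Let $U_s$ be the even solution of \eqref{ode} with $U_s(0)=\sqrt{r_+}$. Its first integral is $-c$, and $U_s^2$ oscillates between $r_+$ and $r_-$. Let $L=L(s)$ be the first positive $z$ at which $U_s^2=s$. Then $U_s'<0$ on $(0,L]$ and
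\begin{equation}\label{match}
U_s(L)=V_s(0)=\sqrt s,\qquad 2U_s'(L)=V_s'(0)=-2b\sqrt s .
\end{equation}
Through \eqref{scaling} with $\ell=L$, the pair $(U_s,V_s)$ defines a strictly decreasing single-lobe state $\Phi_s$ of frequency $\omega(s)=-L^2/\pi^2$. By the implicit function theorem, $r_+$ and $L$ are smooth in $s$. Since $V_s$ is explicit, the curve $s\mapsto\Phi_s\in\HNK$ is smooth as well. Its mass is
\begin{equation}\label{M}
M(s)=Q(\Phi_s)=2\int_0^LU_s^2\,dz+\tfrac12\arcsin s .
\end{equation}

\begin{lemma}\label{lem-class}
If a real solution of \eqref{stat} has $V=V_s$, then $U$ is even and $U(z)=U_s(z-z_0)$ with $z_0=\ell-L(s)\ge0$. Every single-lobe state is one of the $\Phi_s$.
\end{lemma}

\begin{proof}
The first integral gives $|U'(\ell)|=|U'(-\ell)|$. Since $V'(0)\ne0$, the vertex conditions force $U'(\ell)=-U'(-\ell)=\frac12V_s'(0)$. By \eqref{match}, the functions $U(z)$, $U(-z)$, and $U_s(z-z_0)$ have the same Cauchy data at $z=\ell$, so they coincide. As $U'(0)=0$ and $U'<0$ on $(z_0,\ell]$, we have $z_0\ge0$.

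For a single-lobe state, $V=V_s$ with $s\in(0,1]$. If $s=1$, then $U'(\ell)=0$ and $U''(\ell)=-2$, so $U$ increases just to the left of $\ell$, which is impossible. Thus $s<1$. Since $U$ also increases just to the left of $z_0$, we must have $z_0=0$.
\end{proof}

The next lemma combines a Pohozaev identity with the usual relation between the energy and the mass along a branch of standing waves (see \cite{GSS}).

\begin{lemma}\label{lem-energy}
For every $s\in(0,1)$,
\begin{equation}\label{ML}
E(\Phi_s)=\omega cL<0,\qquad \dot M=3c\dot L+\dot cL .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=(U_s,V_s)$. Multiplying \eqref{ode} by $y$ and integrating over the rescaled graph gives $\int[(y')^2+y^2-3y^6]\,dz=0$. The first integral gives $\int[(y')^2-y^2+y^6]\,dz=-2cL$. The sum of these two relations yields $E(\Phi_s)=-|\omega|cL$. Since $\Phi_s$ is a critical point of $E-\omega Q$, we have $\frac{d}{ds}E(\Phi_s)=\omega\dot M$. The second formula now follows from $\dot\omega/\omega=2\dot L/L$.
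\end{proof}

We pass to the variables $\rho=U_s^2$ and $w=-U_s'/U_s$, which are even and odd in $z$ respectively. They satisfy
\begin{equation}\label{rw}
\rho'=-2\rho w,\qquad w'=3\rho^2-1+w^2,\qquad \rho w^2=\rho-\rho^3-c,
\end{equation}
with $w>0$ on $(0,L]$, $\rho(L)=s$, and $w(L)=b$. Define
\[
K=\int_0^Lw^2\,dz,\qquad D=4-27c^2,\qquad q=1+\tfrac3{16}s^2(35-27s^2).
\]
Note that $q>1$, and that $D>0$ because $c<\max_{r>0}(r-r^3)=2/\sqrt{27}$.

\begin{lemma}\label{lem-key}
For every $s\in(0,1)$,
\begin{equation}\label{key}
\tfrac13D\dot M=(1-3s^2)K-bq .
\end{equation}
\end{lemma}

\begin{proof}
We write two exact derivatives with the same singular term $w^{-2}$ and then cancel this term. Differentiating the first and the last equations of \eqref{rw} in $s$ gives $\dot\rho'=-2\dot\rho w-2\rho\dot w$ and
\begin{equation}\label{lin}
\dot\rho\,w'+2\rho w\dot w=-\dot c .
\end{equation}
Hence, on $(0,L]$,
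\begin{equation}\label{exact1}
\Big(\frac{\dot\rho}{w}\Big)'=\frac{\dot c}{w^2}-2\dot\rho .
\end{equation}

The second derivative comes from the classical reduction of elliptic integrals, in which one inverts the derivative of a cubic modulo that cubic. Let $g=6\rho^2+9c\rho-4$. Expanding both sides shows that
\[
(3\rho^2-1)g=D-(18\rho+27c)(\rho-\rho^3-c).
\]
By \eqref{rw}, this gives
\begin{equation}\label{gw}
gw'=D-(12\rho^2+18c\rho+4)w^2,\qquad g'=-(24\rho^2+18c\rho)w .
\end{equation}
Therefore $(g/w)'=4-12\rho^2-D/w^2$, that is,
\begin{equation}\label{exact2}
\Big(\frac gw+4w\Big)'=4w^2-\frac D{w^2}.
\end{equation}

From \eqref{exact1} and \eqref{exact2} we get
\[
H'=4\dot cw^2-2D\dot\rho,\qquad\text{where}\quad H=\frac{D\dot\rho+\dot cg}{w}+4\dot cw .
\]
At $z=0$ we have $w=0$ and $w'=3r_+^2-1>0$, while \eqref{lin} and \eqref{gw} give $\dot\rho w'=-\dot c$ and $gw'=D$. The even function $D\dot\rho+\dot cg$ thus vanishes at $z=0$ and is $\mathcal O(z^2)$. Hence $H(0+)=0$ and
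\[
2D\int_0^L\dot\rho\,dz=4\dot cK-H(L).
\]
Differentiating \eqref{M} and the relation $\rho(L)=s$ gives
\[
\dot M=2\int_0^L\dot\rho\,dz+2s\dot L+\frac1{4b},\qquad \dot\rho(L)=1+2sb\dot L .
\]
When we combine these three relations, the terms with $\dot L$ cancel. Since $\dot c=\frac34(1-3s^2)$, we find
\[
\tfrac13D\dot M=(1-3s^2)K-\frac1{4b}\Big[D+(1-3s^2)\big(g(L)+4b^2\big)\Big].
\]
With $k=s^2$, we have $D=4-\frac{243}{16}k(1-k)^2$ and $g(L)+4b^2=5k-3+\frac{27}4k(1-k)$. The square bracket therefore equals
\[
(1-k)\Big[1+15k+\tfrac{27}4k(1-3k)-\tfrac{243}{16}k(1-k)\Big]=4b^2q. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem-L}
We have $\dot L<0$ on $(0,1)$, with $L\to\infty$ as $s\to0$ and $L\to0$ as $s\to1$.
\end{lemma}

\begin{proof}
By \eqref{ML} and \eqref{key},
\begin{equation}\label{Ldot}
cD\dot L=(3s^2-1)\big(\tfrac14DL-K\big)-bq .
\end{equation}
The number $1-w^2=\rho^2+\frac c{2\rho}+\frac c{2\rho}$ lies in $(0,1]$. The inequality of arithmetic and geometric means gives $1-w^2\ge(1-w^2)^3\ge\frac{27}4c^2$. Thus $w^2\le\frac14D\le1$, and so
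\[
0\le\tfrac14DL-K\le L .
\]
Integrating $w'\ge3s^2-1$ over $[0,L]$ gives
\begin{equation}\label{Lbound}
(3s^2-1)L\le b .
\end{equation}
The first term on the right of \eqref{Ldot} is therefore at most $b$, whatever the sign of $3s^2-1$. Since $q>1$, we get $\dot L<0$.

By \eqref{Lbound}, $L\to0$ as $s\to1$. Since $(\log\rho)'=-2w\ge-2$, we also have $2L\ge\log(r_+/s)\to\infty$ as $s\to0$.
\end{proof}

It follows that $s\mapsto\omega(s)$ is a diffeomorphism of $(0,1)$ onto $(-\infty,0)$ with $\dot\omega>0$. By Lemma \ref{lem-class}, the single-lobe state $\Phi^\omega$ is unique, and it depends smoothly on $\omega$.

\begin{lemma}\label{lem-kernel}
For every $\omega<0$, we have $z(\LL)=0$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be an element of the kernel, written in the variable $z$. Since $\LL$ commutes with the reflection of the loop, we may assume that either $X$ is odd and $Y=0$, or $X$ is even. In the first case, $X$ is a multiple of $U_s'$ and $X(L)=0$. As $U_s'(L)\ne0$, we get $X=0$.

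In the second case, consider $X_1=\dot U_s+\dot LU_s'$ and $Y_1=\dot V_s$, which solve the same linear differential equations as $X$ and $Y$. Differentiating \eqref{match} in $s$ gives
\[
X_1(L)=Y_1(0)\ne0,\qquad 2X_1'(L)=Y_1'(0).
\]
Both $Y$ and $Y_1$ belong to $H^2(0,\infty)$, so their Wronskian vanishes and $Y=\alpha Y_1$ for some constant $\alpha$. By the vertex conditions, $X$ and $\alpha X_1$ have the same Cauchy data at $z=L$, so $X=\alpha X_1$. Since $X$ and $\dot U_s$ are even, $0=X'(0)=\alpha\dot LU_s''(0)$. Here $\dot L<0$ and $U_s''(0)<0$, hence $\alpha=0$.
\end{proof}

\begin{lemma}\label{lem-unique}
Every minimizer of \eqref{inf} is a constant multiple of $\Phi^\omega$.
\end{lemma}

\begin{proof}
Let $f$ be a minimizer multiplied by $(\BB(\omega)/3)^{1/4}$. Then $|f|$ and $|f|^*$ are minimizers multiplied by the same factor. By Section \ref{sec-var}, $|f|$ solves \eqref{stat} and $|f|^*=\Phi^\omega=\Phi_s$ for some $s$.

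The rescaled components $(U,V)$ of $|f|$ are equimeasurable with those of $\Phi_s$. Their support thus has infinite measure, and their maximum is $\sqrt{r_+(s)}<1$. Hence $V$ is not zero and does not contain the peak of the soliton, so $V=V_\sigma$ for some $\sigma\in(0,1)$. By Lemma \ref{lem-class}, $U$ is even and $U=U_\sigma(\cdot-z_0)$ with $z_0\ge0$. Comparing the maxima gives $r_+(\sigma)=r_+(s)$, so $U_\sigma=U_s$.

If $z_0>0$, then $U$ has two copies of the peak of $U_s$, located at $\pm z_0$. The superlevel sets of $|f|$ near the maximum are then at least twice as long as those of $\Phi_s$, a contradiction. Hence $z_0=0$, and $|f|$ is the single-lobe state $\Phi^\omega$. Finally, $|f|>0$ and $\|\nabla f\|_2=\|\nabla|f|\|_2$ imply that $f$ has a constant phase.
\end{proof}

Together with Lemma \ref{lem-morse}, the results of this section prove Theorem \ref{thm-nondeg}.

\section{Dependence of the mass $\mu$ on the frequency $\omega$}\label{sec-mass}

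In this section we prove Theorem \ref{thm-mass} and Corollary \ref{cor}. Since $\mu(\omega(s))=M(s)$ and $\dot\omega>0$, the function $\mu$ is smooth and $\mu'$ has the sign of $\dot M$. Let $P(r)=1-r^2-c/r$ and let $P_+=\max\{P,0\}$. By \eqref{rw}, we have $w^2=P(\rho)$ and $dz=-d\rho/(2\rho w)$, so that
\begin{equation}\label{KM}
K=\int_s^1\sqrt{P_+(r)}\,\frac{dr}{2r},\qquad M=\int_s^{r_+}\frac{dr}{\sqrt{P(r)}}+\tfrac12\arcsin s .
\end{equation}

\begin{lemma}\label{lem-limits}
We have $M\to\pi/4$ as $s\to1$ and $M\to\pi/2$ as $s\to0$.
\end{lemma}

\begin{proof}
The first limit follows from \eqref{M}, since $U_s<1$ and $L\to0$. For the second, substitute $r=s+t(r_+-s)$ in \eqref{KM}. The function $P$ is concave, with $P(s)=b^2$ and $P(r_+)=0$, so $P(r)\ge b^2(1-t)$. As $s\to0$, we have $b\to\frac12$, $c\to0$, and $r_+\to1$. Dominated convergence gives $M\to\int_0^1(1-t^2)^{-1/2}dt=\pi/2$.
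\end{proof}

\begin{lemma}\label{lem-sign}
There is $s_1\in(0,1)$ such that $\dot M>0$ on $(0,s_1)$ and $\dot M<0$ on $(s_1,1)$.
\end{lemma}

\begin{proof}
If $3s^2\ge1$, then $\dot M<0$ by \eqref{key}. If $3s^2<1$, then $\dot M$ has the sign of
\begin{equation}\label{compare}
K-\frac{b}{1-3s^2}\,q .
\end{equation}
On this interval $c$ increases with $s$. In the formula \eqref{KM} for $K$, both the integrand and the interval of integration thus shrink as $s$ grows. Hence $K$ decreases, and $K\to\infty$ as $s\to0$ by monotone convergence. The positive factors $q$ and $b/(1-3s^2)$ increase with $k=s^2\in(0,\frac13)$, because
\[
\frac{dq}{dk}=\frac3{16}(35-54k)>0,\qquad \frac d{dk}\,\frac{1-k}{(1-3k)^2}=\frac{5-3k}{(1-3k)^3}>0 .
\]
The function \eqref{compare} therefore decreases strictly from $+\infty$ to $-\infty$.
\end{proof}

Lemma \ref{lem-limits} gives \eqref{limits}, and Lemma \ref{lem-sign} gives the signs of $\mu'$ with $\omega_1=\omega(s_1)$. Thus $\mu$ increases from $\mu_{\mathbb R}$ on $(-\infty,\omega_1]$ and decreases to $\mu_{\mathbb R^+}$ on $[\omega_1,0)$. It takes the value $\mu_{\mathbb R}$ at exactly one point $\omega_0$, and $\omega_0\in(\omega_1,0)$. This completes the proof of Theorem \ref{thm-mass}.

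\begin{proof}[Proof of Corollary \ref{cor}]
Fix $\omega<0$, and for $\nu<0$ define
\[
\psi(\nu)=S_\nu(\Phi^\nu)+\nu\mu(\omega).
\]
Then $\psi(\omega)=E(\Phi^\omega)$. Since $\Phi^\nu$ is a critical point of $S_\nu$, we have $\psi'(\nu)=\mu(\omega)-\mu(\nu)$. We compare $E$ with $\psi$ from both sides on the sphere $Q(f)=\mu(\omega)$, where $E(f)=S_\nu(f)+\nu\mu(\omega)$ for every $\nu$.

For the lower bound, let
\[
\nu(f)=\frac{\|\nabla f\|_2^2-3\|f\|_6^6}{\|f\|_2^2}.
\]
This function is continuous in $H^1$, equals $\omega$ at $\Phi^\omega$, and is negative whenever $E(f)<0$. If $\nu=\nu(f)<0$, then $B_\nu(f)=3\|f\|_6^6$. Hence $S_\nu(f)=2\|f\|_6^6$ and $3\|f\|_6^4\ge\BB(\nu)=3\|\Phi^\nu\|_6^4$. By Theorem \ref{thm-nondeg},
\begin{equation}\label{lower}
E(f)\ge\psi(\nu(f)),\quad\text{with equality only if } f=e^{i\theta}\Phi^{\nu(f)}.
\end{equation}
For the upper bound, $S_\nu(t\Phi^\nu)=(3t^2-t^6)\|\Phi^\nu\|_6^6$ is largest at $t=1$. Therefore
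\begin{equation}\label{upper}
E(f_\nu)\le\psi(\nu)\quad\text{for}\quad f_\nu=\big(\mu(\omega)/\mu(\nu)\big)^{1/2}\Phi^\nu .
\end{equation}

If $\omega\in[\omega_0,0)$, Theorem \ref{thm-mass} gives $\psi'(\nu)<0$ for $\nu<\omega$ and $\psi'(\nu)>0$ for $\nu>\omega$. Since $E(\Phi^\omega)<0$ by \eqref{ML}, the bound \eqref{lower} shows that $\Phi^\omega$ is the unique ground state up to a phase.

If $\omega\in(\omega_1,\omega_0)$, then $\psi'(\omega)=0$ and $\psi''(\omega)=-\mu'(\omega)>0$. By \eqref{lower} and the continuity of $\nu(f)$, $\Phi^\omega$ is a strict local minimizer up to a phase. As $\nu\to-\infty$, we have $\psi'(\nu)\to\mu(\omega)-\mu_{\mathbb R}>0$, so $\psi(\nu)\to-\infty$. By \eqref{upper}, there is no ground state of this mass.

If $\omega<\omega_1$, then $\psi'(\omega)=0$ and $\psi''(\omega)<0$. By \eqref{upper}, $E$ has a strict local maximum at $\Phi^\omega=f_\omega$ along the curve $\nu\mapsto f_\nu$. By \eqref{lower}, $\Phi^\omega$ is the strict minimizer of $E$, up to a phase, on the set $\nu(f)=\omega$. Near $\Phi^\omega$ this set is a hypersurface of the sphere, because the gradients of $\nu(f)$ and $Q(f)$ at $\Phi^\omega$ are nonzero multiples of the independent functions $(\Phi^\omega)^5$ and $\Phi^\omega$. Hence $\Phi^\omega$ is a saddle point.
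\end{proof}

\begin{thebibliography}{99}

\bibitem{AST15} R. Adami, E. Serra, and P. Tilli, \emph{NLS ground states on graphs}, Calc. Var. PDE \textbf{54} (2015), 743--761.

\bibitem{AST16} R. Adami, E. Serra, and P. Tilli, \emph{Threshold phenomena and existence results for NLS ground states on metric graphs}, J. Funct. Anal. \textbf{271} (2016), 201--223.

\bibitem{AST17} R. Adami, E. Serra, and P. Tilli, \emph{Negative energy ground states for the $L^2$-critical NLSE on metric graphs}, Comm. Math. Phys. \textbf{352} (2017), 387--406.

\bibitem{ACT1} F. Agostinho, S. Correia, and H. Tavares, \emph{A comprehensive study of bound-states for the nonlinear Schr\"odinger equation on single-knot metric graphs}, arXiv:2502.14097 (2025).

\bibitem{ACT2} F. Agostinho, S. Correia, and H. Tavares, \emph{Stability transitions of NLS action ground-states on metric graphs}, arXiv:2506.23166 (2025).

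\bibitem{CFN} C. Cacciapuoti, D. Finco, and D. Noja, \emph{Topology-induced bifurcations for the nonlinear Schr\"odinger equation on the tadpole graph}, Phys. Rev. E \textbf{91} (2015), 013206.

\bibitem{DST20} S. Dovetta, E. Serra, and P. Tilli, \emph{Uniqueness and non-uniqueness of prescribed mass NLS ground states on metric graphs}, Adv. Math. \textbf{374} (2020), 107352.

\bibitem{DST23} S. Dovetta, E. Serra, and P. Tilli, \emph{Action versus energy ground states in nonlinear Schr\"odinger equations}, Math. Ann. \textbf{385} (2023), 1545--1576.

\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. \textbf{74} (1987), 160--197.

\bibitem{KMPX} A. Kairzhan, R. Marangell, D.E. Pelinovsky, and K.L. Xiao, \emph{Standing waves on a flower graph}, J. Differential Equations \textbf{271} (2021), 719--763.

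\bibitem{KNP} A. Kairzhan, D. Noja, and D.E. Pelinovsky, \emph{Standing waves on quantum graphs}, J. Phys. A \textbf{55} (2022), 243001.

\bibitem{NP} D. Noja and D.E. Pelinovsky, \emph{Standing waves of the quintic NLS equation on the tadpole graph}, Calc. Var. PDE \textbf{59} (2020), 173; arXiv:2001.00881.

\bibitem{NPS} D. Noja, D. Pelinovsky, and G. Shaikhova, \emph{Bifurcations and stability of standing waves in the nonlinear Schr\"odinger equation on the tadpole graph}, Nonlinearity \textbf{28} (2015), 2343--2378.

\end{thebibliography}

\end{document}
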